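\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\setlist[enumerate,2]{label=\textnormal{(\alph*)}}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
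\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\HH}{H}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\obstr}{\mathfrak{o}}
\newcommand{\ol}{\overline}
\newcommand{\Cech}{\check{C}}

\begin{document}

\title{Lifting a morphism with fixed lift of the codomain:\\
a short proof using the mapping cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short and elementary proof of the obstruction theory of Belmans,
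  Lowen, Okawa and Ricolfi for lifting a morphism of complexes whose codomain
  has already been lifted. Lifts form a torsor, with no vanishing hypothesis,
  if they include the homotopy comparing them with the given morphism.
  We determine when this homotopy can be forgotten. The vanishing hypothesis
  of the original statement suffices for this over a field, but not in general.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}
Flat nilpotent deformations of abelian categories are due to Lowen and
Van den Bergh \cite{LV}, and Lowen \cite{Lowen} found the obstruction to lifting
a complex to such a deformation. Belmans, Lowen, Okawa and Ricolfi \cite{BLOR}
treat the relative problem, in which a morphism $s\colon F\to G$ and a lift of
$G$ are given, and $F$ and $s$ are to be lifted together. In this paper we derive
their theory from one computation in the mapping cone of $s$, and we correct its
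statement in one point.

\paragraph{Setting and conventions}
Let $\ol R\twoheadrightarrow R\twoheadrightarrow R_0$ be surjections of
commutative coherent (for instance noetherian) rings. Put
$\fa=\ker(\ol R\to R_0)$ and $\fb=\ker(\ol R\to R)$, and suppose $\fa\fb=0$.
As usual for nilpotent deformations, these ideals are finitely generated and
$\fa$ is nilpotent.

Let $\cC_0\subseteq\cC\subseteq\ol\cC$ be flat abelian deformations along these
surjections \cite[\S5]{LV}. Thus $\ol\cC$ is a flat $\ol R$-linear abelian
category, in which $\cC$ and $\cC_0$ consist of the objects killed by $\fb$ and
by $\fa$. The inclusions have right adjoints $\Hom_{\ol R}(R,-)$ and
$\Hom_R(R_0,-)$, and left adjoints $R\otimes_{\ol R}-$ and $R_0\otimes_R-$.
All of these are called restriction functors. We write $\KK(-)$ for the homotopy
category of unbounded complexes.

The following notion is that of \cite[Definition~3.2]{BLOR}.

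\begin{definition}
  \label{definition:lift}
  Let $\rho$ be a restriction functor from $\ol R$ to $R$ between homotopy or
  derived categories. Fix an object $\ol G$ and an identification
  $G=\rho\ol G$. A \emph{lift} of $s\colon F\to G$ is a morphism
  $\ol s\colon\ol F\to\ol G$ together with an isomorphism
  $c\colon F\to\rho\ol F$ such that $\rho(\ol s)c=s$. Two lifts are
  \emph{isomorphic} if there is an isomorphism $\varphi\colon\ol F\to\ol F'$
  with $\ol s'\varphi=\ol s$ and $\rho(\varphi)c=c'$.
\end{definition}

For chain maps, the equality $\rho(\ol s)c=s$ holds only up to homotopy.
A \emph{marked lift} is a lift together with a choice of this homotopy, which
isomorphisms must respect; see Definition~\ref{definition:marked}.

\paragraph{Lifting morphisms of complexes of injectives}
The main theorem is proved in Section~\ref{section:homotopy}. As in \cite{BLOR},
derived functors on $\KK(\Inj\cC_0)$ are evaluated on the given complexes, so
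the complex in \eqref{equation:T} is
$\Hom^\bullet_{\cC_0}(\Hom_{R_0}(\fb,F_0),H_0)$.

\begin{alphatheorem}
  \label{theorem:main}
  Suppose that $\cC_0$ is a Grothendieck category. Let $s\colon F\to G$ be a
  morphism in $\KK(\Inj\cC)$ with cone $H$, and let $F_0$ and $H_0$ be the
  restrictions of $F$ and $H$ to $\KK(\Inj\cC_0)$. Fix a lift
  $\ol G\in\KK(\Inj\ol\cC)$ of $G$ along $\Hom_{\ol R}(R,-)$, and put
  \begin{equation}
    \label{equation:T}
    T^i=\HH^i\bigl(\RHom_{\cC_0}(\RHom_{R_0}(\fb,F_0),H_0)\bigr).
  \end{equation}
  \begin{enumerate}
    \item There is a class $\obstr(s)\in T^1$ which vanishes if and only if $s$
      has a lift.
    \item If $\obstr(s)=0$, the isomorphism classes of marked lifts form a
      torsor under $T^0$.
    \item If $\obstr(s)=0$, the isomorphism classes of lifts form the same
      torsor, provided that either
      \begin{enumerate}
        \item $T^{-1}=0$, and the $R_0$-modules $\fb$ and $\fa^iR/\fa^{i+1}R$
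          are free (which is automatic when $R_0$ is a field); or
        \item the map $\Hom(F,G[-1])\to\Hom(F,H[-1])$ of morphism groups in
          $\KK(\Inj\cC)$ is zero.
      \end{enumerate}
  \end{enumerate}
\end{alphatheorem}

Part (i) is \cite[Theorem~A(i)]{BLOR}. The assertion of
\cite[Theorem~A(ii)]{BLOR} is that the isomorphism classes of lifts form a
$T^0$-torsor as soon as $\obstr(s)=0$ and $T^{-1}=0$. For marked lifts, part (ii)
proves this in full generality, and without assuming $T^{-1}=0$.
\emph{For unmarked lifts the assertion is false in that generality.}
In Example~\ref{example:counterexample}, where $R_0=\bfk[[t]]$, one has
$T^{-1}=0$ and $T^0=\bfk$, yet there is exactly one isomorphism class of lifts.
Part (iii) is a corrected statement, which agrees with the original one when
$R_0$ is a field. Proposition~\ref{proposition:isomorphic} describes the
unmarked lifts in all cases.

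The proof starts from the fact that the two maps to be lifted, $s$ and $d_F$,
make up one column of the differential of $H$. We lift this column arbitrarily.
The corresponding column in the square of the lifted differential is the
obstruction cocycle, and it changes by $\delta\xi$ when the lift changes by
$\xi$. This solves the problem for chain maps. To pass to the homotopy category
one has to lift homotopy equivalences. But that is the same problem again, for a
morphism whose cone is contractible, so it is unobstructed.

The proof in \cite{BLOR} instead turns $s$ into a degreewise monomorphism using
the coderived model structure, lifts and normalises splittings, and deforms a
subcomplex following \cite[\S2.A.7]{HL}. It takes as input the obstruction
theories for objects and for maps from \cite{Lowen}, as well as the crude lifting
lemma proved there. We need none of these steps or inputs. Apart from textbook
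homological algebra we use only two foundational facts about flat deformations,
recalled before Lemma~\ref{lemma:injectives}.

Several ingredients come from earlier work. The reduction to linear categories,
the separate cocycles $\ol d^2$ and $\delta\ol s$, and the statement of
Lemma~\ref{lemma:equivalences} are due to Lowen \cite[\S\S3, 5]{Lowen}. Here the
two cocycles are merged into one, and the lemma becomes a consequence. Lieblich
and Olsson \cite[\S2]{LO} compare two lifts of a complex through a connecting
homomorphism, as we do for morphisms. They also compare homotopy-coherent lifts
with naive ones, which for objects give the same isomorphism classes. That cones
govern relative deformation problems is a familiar principle in the approach
through dg Lie algebras \cite{Iacono}; for morphisms of sheaves see
\cite{IM,ILM}.

\begin{remark}
  For $\ol G=0$ we have $H=F[1]$, and condition (b) holds trivially. So
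  Theorem~\ref{theorem:main} contains Lowen's obstruction class and torsor for
  lifting an object of $\KK(\Inj\cC)$, with no vanishing hypothesis.
\end{remark}

\paragraph{Lifting morphisms of perfect complexes}
The argument applies to any linear category with flat modules of morphisms.
In Section~\ref{section:perfect} we apply it to free modules over an affine open
cover. This gives the geometric version \cite[Corollary~B]{BLOR}, with the same
correction, and avoids Pro-completions.

\begin{alphacorollary}
  \label{corollary:perfect}
  Let $\ol X$ be a quasicompact semiseparated scheme, flat over $\ol R$, with
  base changes $X$ and $X_0$ to $R$ and $R_0$. Let $s\colon F\to G$ be a morphism
  in $\Perf X$ with cone $H$, and let $F_0,H_0\in\Perf X_0$ be the derived
  restrictions. Fix a lift $\ol G\in\Perf\ol X$ of $G$. Then the conclusions of
  Theorem~\ref{theorem:main} hold for lifts of $s$ to $\Perf\ol X$, with
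  \[
    T^i=\Ext^i_{X_0}(F_0,\fb\otimes^\LL_{R_0}H_0).
  \]
\end{alphacorollary}

Here condition (b) is read in $\Perf X$, and markings are defined using the
resolutions of Section~\ref{section:perfect}.

\paragraph{The application to semiorthogonal decompositions}
The geometric version is used in \cite[Theorem~C]{BLOR} to reprove the result of
\cite{BOR} on the unique deformation of semiorthogonal decompositions. There
$R_0$ is a field and all $T^i$ vanish. This case is covered by parts (i) and
(iii)(a), so the correction does not affect that application, which we do not
repeat.

\section{Lifting morphisms in homotopy categories}
\label{section:homotopy}
Let $\ol\cA$ be an additive $\ol R$-linear category whose modules of morphisms
are flat. Let $\cA=R\otimes_{\ol R}\ol\cA$ and $\cA_0=R_0\otimes_{\ol R}\ol\cA$
be the categories with the \emph{same objects} and with morphisms reduced modulo
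$\fb$ and $\fa$, and let $\rho\colon\ol\cA\to\cA$ be the reduction functor. At
the end of the section we take $\ol\cA=\Inj\ol\cC$.

For a graded map $f$ of degree $n$ between complexes we put
$\delta f=df-(-1)^nfd$. If $A$ and $B$ are complexes over $\cA$, let $N^n(A,B)$
be the module of graded maps $A\to B$ of degree $n$ over $\ol\cA$ which reduce to
zero. Since $\fb^2=0$, any two such maps compose to zero. So the composite of such
a map with an arbitrary map $f$ depends only on $\rho f$, and $\delta$ can be
computed on $N^\bullet(A,B)$ with any lifts of $d_A$ and $d_B$. Flatness and
$\fa\fb=0$ give an isomorphism of complexes
\begin{equation}
  \label{equation:N}
  N^\bullet(A,B)\cong\fb\otimes_{R_0}\Hom^\bullet_{\cA_0}(A_0,B_0).
\end{equation}
Here and below we use that tensoring with a finitely presented module commutes
with products.

Fix a complex $\ol G$ over $\ol\cA$, put $G=\rho\ol G$, and let $s\colon F\to G$
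be a chain map. Its cone is $H=G\oplus F[1]$ with differential
$\begin{psmallmatrix}d_G&s\\0&-d_F\end{psmallmatrix}$. A map of degree $n$ into
$H$ is a pair $(a,b)$, where $a$ is a map of degree $n$ into $G$ and $b$ is a map
of degree $n+1$ into $F$, and
\begin{equation}
  \label{equation:cone}
  \delta(a,b)=(\delta a+sb,\,-\delta b).
\end{equation}
We write $N^\bullet=N^\bullet(F,H)$ and $T^i=\HH^i(N^\bullet)$.

Consider the pairs $x=(\ol s,-\ol d)$, where $\ol s$ and $\ol d$ are graded maps
over $\ol\cA$ reducing to $s$ and $d_F$. They form a torsor under $N^0$. Put
\begin{equation}
  \omega(x)=(d_{\ol G}\,\ol s-\ol s\,\ol d,\ \ol d^2)\in N^1.
\end{equation}
We call $x$ a \emph{strict lift} of $s$ if $\omega(x)=0$, that is, if
$\ol F=(F,\ol d)$ is a complex and $\ol s\colon\ol F\to\ol G$ is a chain map.

\begin{lemma}
  \label{lemma:cocycle}
  We have $\delta\omega(x)=0$, and $\omega(x+\xi)=\omega(x)+\delta\xi$ for all
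  $\xi\in N^0$.
\end{lemma}

\begin{proof}
  We compute with $\ol s$ and $\ol d$. As $d_{\ol G}^2=0$, we have
  $\delta(d_{\ol G}\ol s-\ol s\ol d)=-\ol s\ol d^2$. Also
  $\delta(\ol d^2)=\ol d^3-\ol d^3=0$, so $\delta\omega(x)=0$ by
  \eqref{equation:cone}. Adding $\xi=(a,b)$ replaces $\ol s$ by $\ol s+a$ and
  $\ol d$ by $\ol d-b$. Since $ab=0$ and $b^2=0$, this adds
  \[
    (d_{\ol G}a-a\ol d+\ol sb,\ -\ol db-b\ol d)=\delta(a,b)
  \]
  to $\omega(x)$.
\end{proof}

\begin{definition}
  We set $\obstr(s)=[\omega(x)]\in T^1$, and call it the \emph{obstruction class}.
\end{definition}

By Lemma~\ref{lemma:cocycle} this class does not depend on $x$, and
\begin{equation}
  \label{equation:strict}
  \parbox{0.82\textwidth}{\itshape
    strict lifts exist if and only if $\obstr(s)=0$, and they then form a torsor
    under the group of cocycles in $N^0$.}
\end{equation}
Applying this to a homotopy equivalence gives the crude lifting lemma of
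\cite[\S3.3]{Lowen}.

\begin{lemma}
  \label{lemma:equivalences}
  Let $\ol E$ be a complex over $\ol\cA$, and let $c\colon F\to\rho\ol E$ be a
  homotopy equivalence. Then $c$ has a strict lift $\ol c\colon\ol F\to\ol E$,
  and every strict lift of $c$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
  The cone of $c$ has a contraction $k$, with $\delta k=1$. Every cocycle $z$ of
  $N^\bullet(F,\cone c)$ equals $\delta(kz)$, so $\obstr(c)=0$ and $\ol c$ exists.
  Given $\ol c$, lift $k$ to a graded endomorphism $\ol k$ of $\cone\ol c$. Then
  $\delta\ol k=1+n$ with $\rho n=0$, hence $n^2=0$. So $\cone\ol c$ has a
  null-homotopic automorphism, and is contractible.
\end{proof}

To define markings we recall the usual homotopy category $\KK(\cA/G)$ of complexes
over $G$. Its objects are the chain maps with target $G$. A morphism from
$t\colon E\to G$ to $t'\colon E'\to G$ is a pair $u=(h,\varphi)$, consisting of a
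chain map $\varphi\colon E\to E'$ and a homotopy $h$ with $t=t'\varphi+\delta h$.
By \eqref{equation:cone} this says exactly that
\begin{equation}
  \label{equation:morphism}
  u\in\Hom^{-1}(E,\cone t')\qquad\text{and}\qquad\delta u=(t,0),
\end{equation}
and $u$ is taken modulo coboundaries. The identity is $(0,1)$. Composition with
$u'=(h',\varphi')\colon t'\to t''$ sends $u$ to $(h,0)+u'\varphi$; it is induced by
the chain map
$\begin{psmallmatrix}1&h'\\0&\varphi'\end{psmallmatrix}\colon\cone t'\to\cone t''$.
If $\varphi'$ is a homotopy equivalence, then so is this map, by the five lemma,
and composition with $u'$ is bijective for every $t$. So the isomorphisms are the
pairs whose second entry is a homotopy equivalence.

\begin{definition}
  \label{definition:marked}
  A \emph{marked lift} of $s$ is an object $\ol t$ of $\KK(\ol\cA/\ol G)$ together
  with an isomorphism $u\colon s\to\rho\ol t$ in $\KK(\cA/G)$. Two marked lifts
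  $(\ol t,u)$ and $(\ol t',u')$ are \emph{isomorphic} if $u'=\rho(v)u$ for some
  isomorphism $v\colon\ol t\to\ol t'$.
\end{definition}

Forgetting $h$ in $u=(h,c)$ gives a surjection from isomorphism classes of marked
lifts to isomorphism classes of lifts. We regard a strict lift as marked by the
identity.

\begin{proposition}
  \label{proposition:strictify}
  Every marked lift, and hence every lift, is isomorphic to a strict one.
\end{proposition}

\begin{proof}
  Let $\ol t\colon\ol E\to\ol G$ be marked by $(h,c)$, so that
  $s=\rho(\ol t)c+\delta h$. Choose $\ol c\colon\ol F\to\ol E$ as in
  Lemma~\ref{lemma:equivalences}, and any graded map $\ol h$ reducing to $h$. Then
  the chain map $\ol s=\ol t\,\ol c+\delta\ol h$ is a strict lift of $s$, and
  $(\ol h,\ol c)\colon\ol s\to\ol t$ is an isomorphism reducing to $(h,c)$.
\end{proof}

It remains to compare two strict lifts $x=(\ol s,-\ol d)$ and
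$x'=(\ol s',-\ol d')$. With $\ol F=(F,\ol d)$ we have an exact sequence of complexes
\begin{equation}
  0\to N^\bullet\to\Hom^\bullet_{\ol\cA}(\ol F,\cone\ol s')
  \xrightarrow{\ \rho\ }\Hom^\bullet_\cA(F,H)\to0.
\end{equation}
Let $\partial\colon\Hom(F,H[-1])\to T^0$ be its connecting homomorphism, and put
\[
  W=\operatorname{im}\bigl(\Hom(F,G[-1])\to\Hom(F,H[-1])\bigr)
   =\ker\bigl(\Hom(F,H[-1])\to\Hom(F,F)\bigr),
\]
with morphisms taken in $\KK(\cA)$. On $W$ we have
$\partial[(\gamma,0)]=[(\delta\ol\gamma,0)]$ for any graded map $\ol\gamma$
reducing to $\gamma$. So the subgroup $W_x=\partial(W)$ of $T^0$ does not depend
on $x'$.

\begin{proposition}
  \label{proposition:isomorphic}
  The strict lifts $x$ and $x'$ are isomorphic as marked lifts if and only if
  $[x'-x]=0$ in $T^0$. They are isomorphic as lifts if and only if
  $[x'-x]\in W_x$.
\end{proposition}

\begin{proof}
  In $\Hom^\bullet(\ol F,\cone\ol s')$, formula \eqref{equation:cone} gives
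  \[
    \delta(0,1)=(\ol s',\ \ol d-\ol d')=(\ol s,0)+(x'-x).
  \]
  By \eqref{equation:morphism}, the morphisms $\ol s\to\ol s'$ are therefore the
  elements $v=(0,1)-\eta$ with $\delta\eta=x'-x$. By the definition of $\partial$,
  the classes $w=[\rho\eta]$ which occur for such $\eta$ are exactly those with
  $\partial w=[x'-x]$.

  Write $v=(h,\varphi)$. Then $\rho v$ is the identity of $s$ if and only if $w=0$,
  and $\rho\varphi$ is homotopic to the identity of $F$ if and only if $w\in W$.
  In both cases $\varphi$ is a homotopy equivalence, by
  Lemma~\ref{lemma:equivalences}. So an isomorphism of marked lifts exists if and
  only if $[x'-x]=\partial0$, and an isomorphism of lifts exists if and only if
  $[x'-x]\in\partial(W)$.
\end{proof}

In particular, forgetting the marking is bijective on isomorphism classes if and
only if $W_x=0$ for every strict lift $x$.

\begin{theorem}
  \label{theorem:linear}
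  The conclusions of Theorem~\ref{theorem:main} hold for lifts of $s$ along
  $\KK(\ol\cA)\to\KK(\cA)$, with
  $T^i=\HH^i(\fb\otimes_{R_0}\Hom^\bullet_{\cA_0}(F_0,H_0))$.
\end{theorem}

\begin{proof}
  Part (i) follows from \eqref{equation:strict} and
  Proposition~\ref{proposition:strictify}. By
  Propositions~\ref{proposition:strictify} and~\ref{proposition:isomorphic}, marked
  lifts up to isomorphism are strict lifts modulo coboundaries, so
  \eqref{equation:strict} also gives (ii).

  In case (iii)(b) we have $W=0$, so all $W_x$ vanish. In case (iii)(a) we may
  assume $\fb\neq0$, since otherwise $T^0=0$. Then $T^{-1}=0$ implies
  $\HH^{-1}(\Hom^\bullet(F_0,H_0))=0$. By flatness, the finite $\fa$-adic
  filtration of $\Hom^\bullet(F,H)$ has graded pieces
  $(\fa^iR/\fa^{i+1}R)\otimes_{R_0}\Hom^\bullet(F_0,H_0)$, which are direct sums of
  copies of $\Hom^\bullet(F_0,H_0)$. Hence $\Hom(F,H[-1])=0$, and again $W=0$.
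\end{proof}

Now suppose that $\cC_0$ is a Grothendieck category. We use the following two facts.
\begin{itemize}
  \item A flat nilpotent deformation of a Grothendieck category is a Grothendieck
    category \cite[Theorem~6.29]{LV}. So $\ol\cC$ has injective hulls.
  \item An $\ol R$-linear abelian category with enough injectives is flat if and
    only if $\Hom_{\ol R}(-,\ol I)$ is exact on finitely presented modules for
    every injective $\ol I$ \cite[Proposition~3.4]{LV}.
\end{itemize}
The next lemma is known \cite[\S5]{Lowen}; we include its proof for completeness.

\begin{lemma}
  \label{lemma:injectives}
  The category $\ol\cA=\Inj\ol\cC$ has flat modules of morphisms, and the right
  adjoint restriction functors induce equivalences $\cA\simeq\Inj\cC$ and
  $\cA_0\simeq\Inj\cC_0$. Moreover, naturally in $I_0,J_0\in\Inj\cC_0$,
  \[
    \fb\otimes_{R_0}\Hom_{\cC_0}(I_0,J_0)\cong\Hom_{\cC_0}(\Hom_{R_0}(\fb,I_0),J_0).
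  \]
\end{lemma}

\begin{proof}
  Let $\ol I,\ol J\in\Inj\ol\cC$. Their restrictions $I,J$ and $I_0,J_0$ are
  injective, because right adjoints of exact functors preserve injectives. For a
  finitely presented $\ol R$-module $M$, consider the natural map
  \[
    M\otimes_{\ol R}\Hom_{\ol\cC}(\ol I,\ol J)\to
    \Hom_{\ol\cC}(\Hom_{\ol R}(M,\ol I),\ol J).
  \]
  Its target is exact in $M$, and it is bijective for $M=\ol R$. So it is always
  bijective, and $\Hom_{\ol\cC}(\ol I,\ol J)$ is flat. By adjunction, the target is
  $\Hom_\cC(I,J)$ for $M=R$, and it is $\Hom_{\cC_0}(\Hom_{R_0}(M,I_0),J_0)$ when
  $\fa M=0$. Taking $M=R$, $R_0$ and $\fb$ proves full faithfulness and the formula.

  Finally, let $I\in\Inj\cC$, and let $\ol I$ be its injective hull in $\ol\cC$.
  The inclusion $I\subseteq\Hom_{\ol R}(R,\ol I)$ in $\cC$ is both essential and
  split, so it is an equality. The same argument applies to $\cC_0$.
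\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  Replace $G$ by the isomorphic object $\Hom_{\ol R}(R,\ol G)$, and represent $s$
  by a chain map. By Lemma~\ref{lemma:injectives}, the theorem is now
  Theorem~\ref{theorem:linear} for $\ol\cA=\Inj\ol\cC$.
\end{proof}

Flatness is self-dual \cite[Proposition~3.3]{LV}. If $\cC_0$ is co-Grothendieck,
Lemma~\ref{lemma:injectives} for the opposite categories therefore shows that
Theorem~\ref{theorem:linear} applies to $\ol\cA=\Proj\ol\cC$. This gives the
following.

\begin{theorem}
  Suppose that $\cC_0$ is co-Grothendieck. Then Theorem~\ref{theorem:main} holds
  with $\Proj$ in place of $\Inj$, with restriction given by the tensor product,
  and with $T^i=\HH^i(\Hom^\bullet_{\cC_0}(F_0,\fb\otimes_{R_0}H_0))$. \qed
\end{theorem}

\section{Passage to perfect complexes}
\label{section:perfect}
To prove Corollary~\ref{corollary:perfect} we embed $\Perf X$ in a homotopy
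category to which Theorem~\ref{theorem:linear} applies. We use the standard device
of replacing a scheme by a diagram of rings, whose use in deformation theory goes
back to Gerstenhaber and Schack (see the introduction of \cite{LV}).

Choose a finite affine open cover of $\ol X$, and let $U_1,\dots,U_r$ be the induced
cover of $X$. We introduce notation for $X$, and use it for $\ol X$ and $X_0$ as
well. For $\emptyset\neq\alpha\subseteq\{1,\dots,r\}$, the intersection
$U_\alpha=\bigcap_{i\in\alpha}U_i$ is an affine scheme $\Spec S_\alpha$, and its
inclusion $j_\alpha$ into $X$ is affine. A \emph{diagram} $M$ is a family of
$S_\alpha$-modules $M_\alpha$ with compatible $S_\alpha$-linear maps
$M_\alpha\to M_\beta$ for $\alpha\subseteq\beta$. A complex of diagrams is
\emph{cartesian} if all maps $S_\beta\otimes_{S_\alpha}M_\alpha\to M_\beta$ are
quasi-isomorphisms. Put
\[
  \Cech(M)=\Tot\Bigl(\bigoplus_{|\alpha|=1}j_{\alpha,*}\widetilde{M_\alpha}
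  \to\bigoplus_{|\alpha|=2}j_{\alpha,*}\widetilde{M_\alpha}\to\cdots\Bigr).
\]
We recall \v{C}ech descent in this language.

\begin{lemma}
  \label{lemma:cech}
  The functor $\Cech$ is an equivalence from the full subcategory of cartesian
  complexes in the derived category of diagrams onto $\DD(\Qcoh X)$. Its inverse is
  $E\mapsto(E(U_\alpha))_\alpha$.
\end{lemma}

\begin{proof}
  Both functors are exact, and one composite sends $E$ to its \v{C}ech resolution.
  For the other, consider the maps
  \[
    \Cech(M)(U_\beta)
    =\Tot\bigoplus_\alpha S_{\alpha\cup\beta}\otimes_{S_\alpha}M_\alpha
    \longrightarrow\Tot\bigoplus_\alpha M_{\alpha\cup\beta}
    \longleftarrow M_\beta,
  \]
  which are natural in $M$ and $\beta$. The first is a quasi-isomorphism when $M$
  is cartesian. The cone of the second is, up to shift, the total complex of the
  cube $\alpha\mapsto M_{\alpha\cup\beta}$, with $\alpha=\emptyset$ now allowed.
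  It is acyclic, since the edges in any direction $i\in\beta$ are identities.
\end{proof}

Let $P^\alpha$ be the diagram whose value at $\beta$ is $S_\beta$ if
$\alpha\subseteq\beta$, and zero otherwise. As $\Hom(P^\alpha,M)=M_\alpha$, these
diagrams are projective generators. Call their direct sums \emph{free}, and let
$\ol\cA$ be the category of free diagrams on $\ol X$. For $\ol P,\ol Q\in\ol\cA$ and
a finitely presented $\ol R$-module $L$ we have
\begin{equation}
  \label{equation:free}
  L\otimes_{\ol R}\Hom(\ol P,\ol Q)\cong\Hom(\ol P,L\otimes_{\ol R}\ol Q).
\end{equation}
This is exact in $L$ because $\ol X$ is flat. So $\ol\cA$ has flat modules of
morphisms, and $\cA$ and $\cA_0$ are the categories of free diagrams on $X$ and
$X_0$.

Call a complex $P$ of free diagrams \emph{perfect} if it is bounded above and
cartesian, and each $P_\alpha$ is a perfect complex of $S_\alpha$-modules. Recall
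that $\Perf X$ is the full subcategory of $\DD(\Qcoh X)$ of those $E$ for which
every $E(U_\alpha)$ is perfect \cite[Tags 08DB, 08EB]{Stacks}. By
Lemma~\ref{lemma:cech} and the existence of free resolutions, $\Cech$ identifies the
perfect complexes in $\KK(\cA)$ with $\Perf X$, and likewise for $\ol X$ and $X_0$.

\begin{proof}[Proof of Corollary~\ref{corollary:perfect}]
  We will use repeatedly that a quasi-isomorphism between bounded above complexes
  of projective modules is a homotopy equivalence. The functor $\Cech$ sends bounded
  above complexes of free diagrams to bounded above complexes of flat sheaves, and
  it commutes with tensoring by modules over the base ring. So reduction corresponds
  to derived restriction. Represent $\ol G$ and $F$ by perfect complexes of free
  diagrams, and $s$ by a chain map. Then $\fb\otimes_{R_0}H_0$ is cartesian, and by
  \eqref{equation:free} and Lemma~\ref{lemma:cech} the groups in
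  Theorem~\ref{theorem:linear} are $\Ext^i_{X_0}(F_0,\fb\otimes^\LL_{R_0}H_0)$.

  It remains to see that the domain $\ol F$ of any lift in $\KK(\ol\cA)$ is
  isomorphic to a perfect complex. By Proposition~\ref{proposition:strictify} we may
  assume that the lift is strict, so that $\ol F$ is bounded above. We apply
  Lemma~\ref{lemma:equivalences} to the category of projective
  $\ol S_\beta$-modules, for which \eqref{equation:free} also holds. The map
  $\ol S_\beta\otimes_{\ol S_\alpha}\ol F_\alpha\to\ol F_\beta$ reduces to a
  homotopy equivalence, so it is one. Hence $\ol F$ is cartesian. Next, there is a
  homotopy equivalence $Q\to F_\beta$, where $Q$ is a bounded complex of finitely
  generated projective $S_\beta$-modules. Since idempotents lift modulo $\fb$, the
  terms of $Q$ are reductions of finitely generated projective
  $\ol S_\beta$-modules. Lemma~\ref{lemma:equivalences} makes these into a bounded
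  complex homotopy equivalent to $\ol F_\beta$. So $\ol F$ is perfect.
\end{proof}

\section{Insufficiency of the vanishing hypothesis over a general base}
\label{section:example}
We finish by showing that $T^{-1}=0$ alone does not make the lifts of
Definition~\ref{definition:lift} into a $T^0$-torsor. The example applies to both
\cite[Theorem~A(ii)]{BLOR} and \cite[Corollary~B(ii)]{BLOR}.

\begin{example}
  \label{example:counterexample}
  Let $\bfk$ be a field, and take
  \[
    R_0=\bfk[[t]],\qquad\ol R=R_0[\varepsilon]/(\varepsilon^2),\qquad
    R=\ol R/(t\varepsilon).
  \]
  Then $\fa=(\varepsilon)$ has square zero, and $\fb=(t\varepsilon)$ is free of rank
  one over $R_0$. For the version with injectives, let $\ol\cC=\Mod\ol R$ and let
  $E$ be the injective hull of $\bfk$. For the version with perfect complexes, let
  $\ol X=\Spec\ol R$, covered by itself, and let $E=\ol R$. In both cases $E$ is an
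  object of $\ol\cA$ with $\End(E)=\ol R$; in the first case this is Matlis duality
  for the complete local ring $\ol R$. Let
  \[
    \ol G=\bigl[E\xrightarrow{(0,t)}E\oplus E\bigr]
  \]
  in degrees $-1$ and $0$, let $F$ be $E$ in degree $0$, and let $s=(1,0)$. Clearly
  $s$ has a lift. Its cone is homotopy equivalent to $[E\xrightarrow{t}E]$, so the
  $T^i$ are the cohomology groups of $[R_0\xrightarrow{t}R_0]$ in degrees $-1$ and
  $0$. Thus
  \[
    T^{-1}=0,\qquad T^0\cong\bfk.
  \]

  By Proposition~\ref{proposition:strictify}, every lift is isomorphic to a strict
  one, that is, to $\ol s=(1+a,b)\colon E\to\ol G$ with $a,b\in\fb$. As $b$ is
  divisible by $t$ in $\ol R$, this map is homotopic to $(1+a,0)$. The latter is the
  composite of $(1,0)$ with the automorphism $1+a$ of $E$, which reduces to the
  identity. So all lifts are isomorphic, whereas a $T^0$-torsor has at least two
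  elements.
\end{example}

\begin{remark}
  The homotopy between $(1,t\varepsilon)$ and $(1,0)$ is $\varepsilon$. It does not
  reduce to zero over $R$, and the marking records this. Thus a cocycle with
  coefficients in $\fb$ can become a coboundary in the full complex of morphisms
  without being the coboundary of a cochain with coefficients in $\fb$. These two
  conditions are identified in the last paragraph of the proof of
  \cite[Proposition~2.8]{BLOR}. The hypothesis of
  Theorem~\ref{theorem:main}(iii)(a) fails in the example only because
  $\fa R\cong\bfk$ is not free over $R_0$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{BLOR}
P.~Belmans, W.~Lowen, S.~Okawa and A.~T.~Ricolfi,
\emph{Deformation theory for a morphism in the derived category with fixed lift of
the codomain}, arXiv:2511.10312.

\bibitem{BOR}
P.~Belmans, S.~Okawa and A.~T.~Ricolfi,
\emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303.

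\bibitem{HL}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves}, second edition,
Cambridge University Press, 2010.

\bibitem{Iacono}
D.~Iacono,
\emph{$L_\infty$-algebras and deformations of holomorphic maps}, arXiv:0705.4532.

\bibitem{ILM}
D.~Iacono, E.~Lepri and E.~Martinengo,
\emph{Deformations of morphisms of coherent sheaves}, arXiv:2605.19616.

\bibitem{IM}
D.~Iacono and E.~Martinengo,
\emph{Deformations of morphisms of sheaves}, arXiv:2312.09677.

\bibitem{LO}
M.~Lieblich and M.~Olsson,
\emph{Deformation theory of perfect complexes and traces}, arXiv:2104.12736.

\bibitem{Lowen}
W.~Lowen,
\emph{Obstruction theory for objects in abelian and derived categories},
Comm. Algebra \textbf{33} (2005), 3195--3223; arXiv:math/0407019.

\bibitem{LV}
W.~Lowen and M.~Van den Bergh,
\emph{Deformation theory of abelian categories},
Trans. Amer. Math. Soc. \textbf{358} (2006), 5441--5483; arXiv:math/0405226.

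\bibitem{Stacks}
The Stacks project authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
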